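\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cH}{\mathcal{H}}

\title{Automorphisms of random finite lattices and $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that almost all finite lattices are rigid, so that the number of unlabelled lattices with $n$ elements is asymptotic to the number of labelled ones divided by $n!$. More precisely, the proportion of lattices with a non-trivial automorphism is $2^{-n^{1/2+o(1)}}$, and in almost every such lattice the only non-trivial automorphism is a transposition. The main step is to show that, for every large $n$, one extra element multiplies the number of lattices by $2^{n^{1/2+o(1)}}$. We also prove that almost all $H$-free graphs, labelled or unlabelled, are rigid for every graph $H$ that contains a cycle.
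\end{abstract}

\section{Introduction}
\label{sc:intro}

A finite \emph{lattice} is a non-empty finite partially ordered set in which any two elements $x,y$ have a least upper bound $x\vee y$ and a greatest lower bound $x\wedge y$. Let $\ell_n$ be the number of lattices on $[n]:=\{1,\ldots,n\}$, and let $\hat\ell_n$ be the number of their isomorphism classes, that is, of \emph{unlabelled} lattices. Clearly $\hat\ell_n\geq\ell_n/n!$. The two sides are asymptotically equal exactly when almost all unlabelled lattices are \emph{rigid}, meaning that they have no automorphism other than the identity. Individual lattices can be far from rigid: by a theorem of Birkhoff~\cite{Birkhoff}, every finite group is the automorphism group of a finite lattice.

Typical members of many other families are known to be rigid. This holds for all graphs~\cite{ER}, for graphs with a given number of edges in a wide range~\cite{Wright}, for regular graphs of fixed degree at least three~\cite{Bollobas}, and for Steiner triple systems~\cite{Babai}. In 1987, Pr\"{o}mel~\cite{Promel} gave a general criterion. It covers every class of structures with one binary relation that is closed under taking induced substructures and has $2^{cn^2+dn+o(n)}$ members on $[n]$, where $c>0$ and $d$ are constants. In particular,
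\begin{itemize}
\item almost all partially ordered sets are rigid, by the enumeration of Kleitman and Rothschild~\cite{KR}, and
\item almost all $K_r$-free graphs, $r\geq 3$, are rigid, by the enumeration of Kolaitis, Pr\"{o}mel, and Rothschild~\cite{KPR}.
\end{itemize}

Lattices satisfy neither assumption of this criterion. Deleting an element can destroy the lattice property, and the number of lattices grows too slowly. The classical bounds, due to Klotz and Lucht~\cite{KL} and to Kleitman and Winston~\cite{KW-lattices} respectively, are
\begin{equation}
 2^{(\sqrt{2}/4-o(1))n^{3/2}}\leq\ell_n\leq 2^{O(n^{3/2})}.
\label{eq:classical}
\end{equation}
For small $n$, the values $\hat\ell_n$ have been computed~\cite{GT,HR}. Note that an estimate of the form~\eqref{eq:classical}, even with matching constants, says nothing about the ratio $\ell_n/\ell_{n-2}$ for an individual $n$. This ratio matters, since every lattice with $n-2$ elements can be extended to a non-rigid lattice with $n$ elements. To the best of our knowledge, it has remained open whether almost all lattices are rigid.

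We show that they are. We also determine the order of the exceptional proportion, up to a polylogarithmic factor in the exponent, and describe a typical exception. All logarithms below are to base~2.

\begin{theorem}
\label{th:lattices}
The following statements hold as $n\to\infty$.
\begin{enumerate}
\item For all large enough $n$,
$$
 \frac{\sqrt{n}}{\log^{16}n}\leq\log\frac{\ell_n}{\ell_{n-1}}\leq\sqrt{n}\log^{11}n.
$$
\item The number of unlabelled lattices satisfies
$$
 \hat\ell_n=\left(1+2^{-n^{1/2+o(1)}}\right)\frac{\ell_n}{n!}.
$$
\item Both among labelled and among unlabelled lattices with $n$ elements, the proportion of non-rigid lattices is $2^{-n^{1/2+o(1)}}$. In both senses, almost every non-rigid lattice has exactly one non-trivial automorphism, and this automorphism exchanges two elements and fixes all the others.
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:lattices}, an isomorphism-invariant property holds for almost all labelled lattices if and only if it holds for almost all unlabelled ones. We do not know whether the logarithmic factors in part~1 can be replaced by constants.

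One ingredient of the proof is an extremal inequality valid in every lattice. If a lattice has $n$ elements, $t$ of which are join-irreducible, then its Hasse diagram has $O(n^{5/4}t^{1/4}\log n)$ edges. This is Claim~\ref{cl:covers} in Section~\ref{sc:part1}.

The same difficulty arises for graphs with a forbidden bipartite subgraph $H$. Here the logarithm of the number of $H$-free graphs has been bounded for $C_4$~\cite{KW-graphs}, for complete bipartite graphs~\cite{BS}, for even cycles~\cite{MS}, and, under a hypothesis on the Tur\'{a}n number, for general $H$~\cite{FMS}. For most bipartite $H$, however, its order of magnitude is unknown, and we are not aware of a proof that almost all $H$-free graphs are rigid even for $H=C_4$. Our second result settles this question for every $H$ that contains a cycle. A graph is \emph{$\cH$-free} if none of its (not necessarily induced) subgraphs is isomorphic to a member of the family $\cH$.

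\begin{theorem}
\label{th:graphs}
Let $\cH$ be a non-empty finite family of graphs, each containing a cycle. Let $f_n$ and $\hat f_n$ be the numbers of labelled and unlabelled $\cH$-free graphs on $n$ vertices. Then
$$
 \frac{f_n}{n!}\leq\hat f_n\leq\left(1+n^{-1+o(1)}\right)\frac{f_n}{n!}.
$$
In particular, almost all $\cH$-free graphs, labelled or unlabelled, are rigid.
\end{theorem}

We prove Theorem~\ref{th:graphs} in Section~\ref{sc:graphs-proof}. In Section~\ref{sc:tightness} we show that neither the finiteness of $\cH$ nor the assumption on cycles can be dropped.

\paragraph{Outline of the proof of Theorem~\ref{th:lattices}.} We never estimate $\ell_n$ from above. Instead, we compare it with $\ell_m$ for smaller $m$, and of~\eqref{eq:classical} we need only the lower bound.

In Section~\ref{sc:part1}, we use Claim~\ref{cl:covers} to show that a uniformly random lattice on $[n]$ has $n^{1-o(1)}$ join-irreducible elements whp\footnote{An event holds \emph{whp} (with high probability) if its probability is $1-o(1)$.}. These elements can be deleted, and their labels can be reused for an arbitrary lattice placed on top of what remains. It follows that they typically lie in many edges of the Hasse diagram, so that a single element covers $n^{1/2-o(1)}$ of them. Just below such an element, a new element can be inserted in $2^{n^{1/2-o(1)}}$ ways. This gives the lower bound in part~1.

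In Section~\ref{sc:part2}, we encode a lattice with a non-trivial automorphism $\sigma$ by a smaller lattice and some additional data. If $\sigma$ moves few elements, or few irreducible elements, the smaller lattice consists of the fixed points of $\sigma$. Otherwise, we keep only one element from every cycle of $\sigma$ that consists of join-irreducible (or, dually, meet-irreducible) elements. In each case, part~1 shows that the loss of elements outweighs the additional data. Part~3 is deduced from the same estimates in Section~\ref{sc:part3}.

\paragraph{Notation.} We write $x\lessdot y$, and call the pair $(x,y)$ a \emph{cover}, if $x<y$ and no element lies strictly between them. In this case $x$ is a \emph{lower cover} of $y$, and $y$ is an \emph{upper cover} of $x$. An element is \emph{join-irreducible} if it has exactly one lower cover, and \emph{meet-irreducible} if it has exactly one upper cover. The sets of such elements of a lattice $L$ are denoted by $J(L)$ and $M(L)$. For $R\subset L$, we write $L-R$ for the set $L\setminus R$ with the induced order. The \emph{support} of a permutation is the set of points that it moves.

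\section{Preliminaries}
\label{sc:prelim}

Let $\mathcal{C}$ be a set of structures on $[n]$ that is closed under relabelling. The isomorphism class of $X\in\mathcal{C}$ has $n!/|\Aut(X)|$ members. Hence the number of isomorphism classes in $\mathcal{C}$ equals
\begin{equation}
 \frac{1}{n!}\sum_{X\in\mathcal{C}}|\Aut(X)|=\frac{|\mathcal{C}|+|\{(X,\sigma):\,X\in\mathcal{C},\ \mathrm{id}\neq\sigma\in\Aut(X)\}|}{n!}.
\label{eq:orbits}
\end{equation}
We will repeatedly use two crude bounds. An $n$-element set has at most $n^s$ permutations with support of size $s$. There are at most $n^{2e}$ sets consisting of at most $e$ pairs (ordered or unordered) of distinct elements of an $n$-element set.

The following facts are standard. The first is the counting argument of K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n~\cite{KST}; for the last, see also~\cite{GW}.

\begin{claim}
\label{cl:basic}
Let $L$ be a lattice with $n$ elements.
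\begin{enumerate}
\item[(a)] For any $X,Y\subset L$, there are at most $|X|+|Y|\sqrt{|X|}$ covers $x\lessdot y$ with $x\in X$ and $y\in Y$.
\item[(b)] If $R\subset J(L)$, then $L\setminus R$ contains the least element of $L$ and is closed under joins. In particular, $L-R$ is a lattice.
\item[(c)] Every element of $L$ is the join of at most $\log n$ join-irreducible elements.
\item[(d)] The sets $J(L)$, $M(L)$ and the relation $\{(j,m)\in J(L)\times M(L):\,j\leq m\}$ determine $L$ up to isomorphism.
\end{enumerate}
\end{claim}

\begin{proof}
(a) A common lower cover of two distinct elements is their meet, so it is unique. If $x\in X$ has $d_x$ upper covers in $Y$, then $\sum_x d_x(d_x-1)\leq|Y|^2$. By the Cauchy--Schwarz inequality, $\sum_x\max\{d_x-1,0\}\leq|Y|\sqrt{|X|}$.

(b) The least element is not join-irreducible, and if $x\vee y$ is join-irreducible, then it equals $x$ or $y$. A finite partially ordered set with a least element and with all pairwise joins is a lattice.

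(c) An element with two distinct lower covers is their join. By induction, every element is therefore the join of a (possibly empty) set $A\subset J(L)$. If $A$ is inclusion-minimal, then its subsets have pairwise distinct joins, and so $2^{|A|}\leq n$.

(d) Let $J_x=\{j\in J(L):\,j\leq x\}$. By (c), $x\leq y$ if and only if $J_x\subset J_y$. Moreover, $J_{x\wedge y}=J_x\cap J_y$, and, by the dual of (c), every element is a meet of meet-irreducible elements. Thus $L$ is isomorphic to the family of all intersections of the sets $J_m$, $m\in M(L)$, ordered by inclusion, where the empty intersection is $J(L)$.
\end{proof}

A finite partial order is the transitive closure of its covers. Hence, for any $R\subset L$, the lattice $L$ is determined by $L-R$ together with the list of covers that have an end in $R$.

Finally, placing one lattice entirely above another gives a lattice, so $\ell_n\geq\ell_{n-m}\ell_m$ for $1\leq m<n$. In particular, the sequence $\ell_n$ is non-decreasing. Since $\sqrt{2}/4>1/3$, the lower bound in~\eqref{eq:classical} gives
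\begin{equation}
 \ell_n\geq 2^{m^{3/2}/3}\,\ell_{n-m}\quad\text{for all large enough $m$ and all $n>m$.}
\label{eq:stack}
\end{equation}

\section{Proof of Theorem~\ref{th:lattices}, part 1}
\label{sc:part1}

We first show that a typical lattice has many join-irreducible elements, and then use them to delete and to insert a single element.

\subsection{Irreducible elements of a typical lattice}

\begin{claim}
\label{cl:covers}
A lattice $L$ with $n\geq 2$ elements and $|J(L)|=t$ has at most $4n^{5/4}t^{1/4}\log n$ covers.
\end{claim}

\begin{proof}
Let $k=\log n$ and $d=(tn)^{1/4}k^{3/4}$. By Claim~\ref{cl:basic}(c), for every $x\in L$ we may fix a set $A(x)\subset J(L)$ of size at most $k$ whose join is $x$. For $j\in J(L)$, let
$$
 X_j=\{x\in L:\,j\in A(x)\},\qquad Y_j=\bigl\{y\in L:\,|\{z\in L:\,z\vee j=y\}|\geq d/k\bigr\}.
$$
Then $\sum_j|X_j|\leq nk$. Also, $|Y_j|\leq nk/d$, because the fibres of the map $z\mapsto z\vee j$ are disjoint.

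There are at most $(d+1)n$ covers $x\lessdot y$ in which $y$ has fewer than $d+1$ lower covers. Consider any other cover $x\lessdot y$. The element $y$ has at least $d$ lower covers $z\neq x$. For each of them, $x\not\leq z$, so some $j\in A(x)$ satisfies $j\not\leq z$. Then $z<z\vee j\leq y$, which forces $z\vee j=y$. By the pigeonhole principle, the same $j\in A(x)$ serves for at least $d/k$ elements $z$. For this $j$, we have $x\in X_j$ and $y\in Y_j$.

By Claim~\ref{cl:basic}(a) and the Cauchy--Schwarz inequality, the total number of covers is at most
$$
 (d+1)n+\sum_{j\in J(L)}\left(|X_j|+\frac{nk}{d}\sqrt{|X_j|}\right)\leq(d+1)n+nk+\frac{nk}{d}\sqrt{tnk}=2dn+n+nk.
$$
This does not exceed $4n(tn)^{1/4}k$.
\end{proof}

For the rest of this section, let
$$
 r=\left\lceil\frac{n}{\log^9n}\right\rceil,\qquad D=D(n)=\frac{\sqrt{n}}{\log^{15}n}.
$$

\begin{claim}
\label{cl:typical}
Let $L$ be a uniformly random lattice on $[n]$. Whp
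\begin{itemize}
\item $|J(L)|\geq r$;
\item some element of $L$ has at least $D$ join-irreducible lower covers.
\end{itemize}
\end{claim}

\begin{proof}
If $|J(L)|<r$, then, by Claim~\ref{cl:covers}, $L$ has at most $e:=4n^{3/2}/\log^{5/4}n$ covers. The number of such lattices is at most $n^{2e}=2^{o(n^{3/2})}$, which is $o(\ell_n)$ by~\eqref{eq:classical}.

Now suppose that $L$ has the first property but not the second, and choose $R\subset J(L)$ with $|R|=r$. At most $Dn$ covers have their lower end in $R$, and exactly $r\leq n$ covers have their upper end in $R$. The lattice $L$ is determined by $R$, by these covers, and by $L-R$, which is a lattice by Claim~\ref{cl:basic}(b). By~\eqref{eq:stack}, the number of such $L$ is at most
$$
 2^n\,n^{2(D+1)n}\,\ell_{n-r}\leq 2^{O(n^{3/2}/\log^{14}n)-r^{3/2}/3}\,\ell_n.
$$
This is $o(\ell_n)$, since $r^{3/2}\geq n^{3/2}/\log^{13.5}n$.
\end{proof}

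\subsection{Lower bound}

\begin{claim}
\label{cl:insert}
Let $L$ be a lattice on $[n]$, let $b\in L$, and let $A$ be a set of join-irreducible lower covers of $b$. Then at least $2^{|A|}$ lattices on $[n+1]$ induce the order of $L$ on $[n]$.
\end{claim}

\begin{proof}
Let $w=n+1$. For $B\subset A$, let $I_B=\{z\in L:\,z<b\}\setminus B$. Since $B$ consists of lower covers of $b$, the set $I_B$ is closed downwards. We therefore obtain a partial order $L_B$ on $[n+1]$ by keeping the order of $L$ and declaring, for $z\in L$, that
$$
 z<w\iff z\in I_B,\qquad\qquad w<z\iff b\leq z.
$$
Different sets $B$ give different orders. Each $L_B$ has a greatest element, so it suffices to check that any two of its elements have a meet. Below, $\wedge$ refers to $L$.

Let $x,y\in L$. If $w$ is below both of them, then $w<b\leq x\wedge y$. Hence $x\wedge y$ is also their meet in $L_B$.

It remains to consider $w$ and an element $y\in L$. If $b\leq y$, their meet is $w$. Otherwise $a:=b\wedge y<b$, and the set of common lower bounds of $w$ and $y$ is $\{z\in L:\,z\leq a\}\setminus B$. If $a\notin B$, the greatest element of this set is $a$. If $a\in B$, the set equals $\{z\in L:\,z<a\}$, and its greatest element is the unique lower cover of $a$.
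\end{proof}

By Claims~\ref{cl:typical} and~\ref{cl:insert}, $\ell_{n+1}\geq(1-o(1))2^{D(n)}\ell_n$. Replacing $n$ by $n-1$, we get the lower bound in part~1.

\subsection{Upper bound}

By Claim~\ref{cl:basic}(a), a lattice $L$ on $[n]$ has at most $2n^{3/2}$ covers. If $|J(L)|\geq r$, then some $j\in J(L)$ has at most $2n^{3/2}/r$ upper covers, and so lies in at most $e:=2\sqrt{n}\log^9n+1$ covers. The lattice $L$ is determined by $j$, by these covers, and by the lattice $L-\{j\}$. Thus Claim~\ref{cl:typical} gives
$$
 (1-o(1))\ell_n\leq n\cdot n^{2e}\cdot\ell_{n-1}=2^{O(\sqrt{n}\log^{10}n)}\ell_{n-1},
$$
which proves the upper bound in part~1.

\section{Proof of Theorem~\ref{th:lattices}, part 2}
\label{sc:part2}

Throughout this section, $n$ is large and $\delta:=\sqrt{n}/\log^{17}n$. We will use part~1 in the form
\begin{equation}
 \ell_{n-s}\leq 2^{-(s-2)\delta}\,\ell_{n-2}\quad\text{for all }2\leq s<n.
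\label{eq:loss}
\end{equation}
To see this, write $\ell_{n-2}/\ell_{n-s}$ as the product of the $s-2$ ratios $\ell_m/\ell_{m-1}$, $n-s<m\leq n-2$. Each ratio is at least~1. At least half of them have $m\geq n/3$, and each of those is at least $2^{2\delta}$.

Let $P_s$ be the number of pairs $(L,\sigma)$, where $L$ is a lattice on $[n]$ and $\sigma\in\Aut(L)$ has support of size $s$. For such a pair, let $S$ be the support of $\sigma$. The fixed points of $\sigma$ include the least and the greatest element and are closed under joins and meets, so $L-S$ is a lattice. For $x\in S$, let $x^-$ and $x^+$ be the meet and the join of the $\sigma$-orbit of $x$. Both are fixed by $\sigma$, and, for every fixed element $z$,
\begin{equation}
 z\leq x\iff z\leq x^-,\qquad\qquad x\leq z\iff x^+\leq z.
\label{eq:ends}
\end{equation}

\begin{claim}
\label{cl:two}
$\ell_{n-2}\leq P_2\leq n^4\ell_{n-2}$.
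\end{claim}

\begin{proof}
Take any lattice on $[n-2]$ and add two elements that lie above its least element, lie below its greatest element, and are comparable to nothing else. The result is a lattice, and exchanging the new elements is an automorphism. This gives the lower bound.

If an automorphism exchanges $x$ and $y$, then $x$ and $y$ are incomparable, $x^-=y^-$, and $x^+=y^+$. By~\eqref{eq:ends}, a pair counted by $P_2$ is determined by $\{x,y\}$, the elements $x^-,x^+$, and the lattice $L-\{x,y\}$.
\end{proof}

\begin{claim}
\label{cl:three}
$\sum_{s\geq 3}P_s\leq 2^{-\delta/2}\ell_{n-2}$.
\end{claim}

\begin{proof}
Every pair $(L,\sigma)$ with $s\geq 3$ falls into at least one of the following three cases.

\medskip
\noindent\emph{Case 1: $s\leq n^{0.95}$.} We record $\sigma$, the lattice $L-S$, the elements $x^-,x^+$ for all $x\in S$, and the covers with both ends in $S$. By~\eqref{eq:ends}, we then know all comparabilities that involve a fixed element. Together with the recorded covers, they generate the order of $L$. By Claim~\ref{cl:basic}(a), at most $2s^{3/2}$ covers are recorded. Using~\eqref{eq:loss}, we get
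$$
 P_s\leq n^s\cdot\ell_{n-s}\cdot n^{2s}\cdot n^{4s^{3/2}}\leq 2^{7s^{3/2}\log n-(s-2)\delta}\,\ell_{n-2}\leq 2^{-s\delta/4}\,\ell_{n-2}.
$$
The last inequality holds because $s-2\geq s/3$ and $\sqrt{s}\log n\leq n^{0.475}\log n=o(\delta)$. Summing over $s\geq 3$, this case contributes at most $2\cdot 2^{-3\delta/4}\ell_{n-2}$ pairs.

\medskip
\noindent\emph{Case 2: $s>n^{0.95}$, and both $S\cap J(L)$ and $S\cap M(L)$ have size at most $n^{0.7}$.} We record $\sigma$, the lattice $L-S$, the elements $x^-,x^+$ for all $x\in S$, and the sets $J(L)$, $M(L)$. For every $j\in S\cap J(L)$ and $m\in S\cap M(L)$, we also record whether $j\leq m$. By~\eqref{eq:ends}, these data determine the whole relation between $J(L)$ and $M(L)$. By Claim~\ref{cl:basic}(d), at most $n!$ lattices on $[n]$ are consistent with them. So this case contributes at most
$$
 \sum_{s>n^{0.95}}n^{3s}\cdot\ell_{n-s}\cdot 4^n\cdot 2^{n^{1.4}}\cdot n!\leq 2^{-n}\ell_{n-2}
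$$
pairs, by~\eqref{eq:loss} and because $(s-2)\delta\geq n^{1.44}$ in this range.

\medskip
\noindent\emph{Case 3: one of $S\cap J(L)$ and $S\cap M(L)$ has size greater than $n^{0.7}$.} Reversing the order of a lattice preserves its automorphisms and exchanges $J(L)$ with $M(L)$. At the cost of a factor of~2, we may thus assume that $|S\cap J(L)|>n^{0.7}$.

The set $S\cap J(L)$ is a union of cycles of $\sigma$, each of length at least~2. Remove from it the element with the smallest label in each cycle, and call the remaining set $R$. Then $|R|\geq n^{0.7}/2$. By Claim~\ref{cl:basic}(b), $L-R$ is a lattice, and, for every $y\in R$, there is a greatest element $y^{\circ}$ of $L\setminus R$ below $y$. We record $\sigma$, the set $R$, the lattice $L-R$, and the elements $y^{\circ}$, $y\in R$.

These data determine $L$. Indeed, for $x\notin R$ and $y\in R$, we have $x\leq y$ if and only if $x\leq y^{\circ}$. So we know the set $\{y\in L:\,x\leq y\}$ for every $x\notin R$. Every element of $R$ has the form $\sigma^i(x)$ with $x\notin R$, and $\sigma^i(x)\leq y$ if and only if $x\leq\sigma^{-i}(y)$. Hence this case contributes at most
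$$
 2\cdot n!\cdot 2^n\cdot\ell_{n-\lceil n^{0.7}/2\rceil}\cdot n^n\leq 2^{-n}\ell_{n-2}
$$
pairs, by~\eqref{eq:loss} and because $(n^{0.7}/2-2)\delta\geq n^{1.19}$.

\medskip
The three contributions add up to at most $2^{-\delta/2}\ell_{n-2}$.
\end{proof}

By~\eqref{eq:orbits} and Claims~\ref{cl:two} and~\ref{cl:three},
$$
 n!\,\hat\ell_n=\ell_n+\sum_{s\geq 2}P_s=\ell_n+(1+o(1))P_2.
$$
By Claim~\ref{cl:two} and part~1,
\begin{equation}
 \frac{P_2}{\ell_n}=n^{O(1)}\,\frac{\ell_{n-2}}{\ell_n}=2^{-n^{1/2+o(1)}},
\label{eq:P2}
\end{equation}
and part~2 follows.

\section{Proof of Theorem~\ref{th:lattices}, part 3}
\label{sc:part3}

Let $\mathcal{T}$ be the set of lattices on $[n]$ whose automorphism group is generated by one transposition, and let $\mathcal{E}$ be the set of all other non-rigid lattices on $[n]$. The product of two distinct transpositions moves at least three points. So every lattice in $\mathcal{E}$ has an automorphism with support of size at least~3, and $|\mathcal{E}|\leq\sum_{s\geq 3}P_s$. At most $n^2$ permutations move fewer than three points. Therefore, by Claims~\ref{cl:two} and~\ref{cl:three},
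$$
 \sum_{L\in\mathcal{E}}|\Aut(L)|\leq n^2|\mathcal{E}|+\sum_{s\geq 3}P_s\leq(n^2+1)2^{-\delta/2}\ell_{n-2}=o(P_2).
$$
It follows that $|\mathcal{E}|=o(P_2)$ and $|\mathcal{T}|=(1-o(1))P_2$. By~\eqref{eq:orbits}, the sets $\mathcal{E}$ and $\mathcal{T}$ contain $o(P_2/n!)$ and $(2-o(1))P_2/n!$ isomorphism classes respectively.

Thus almost all non-rigid lattices belong to $\mathcal{T}$, in both the labelled and the unlabelled sense. The proportion of non-rigid lattices is $(1+o(1))P_2/\ell_n$ in the labelled case and, by part~2, $(2+o(1))P_2/\ell_n$ in the unlabelled case. In view of~\eqref{eq:P2}, this completes the proof.

\begin{remark}
Adding a new greatest element is a bijection between unlabelled meet-semilattices with $n$ elements and unlabelled lattices with $n+1$ elements, and it preserves automorphism groups. Hence almost all unlabelled finite semilattices are rigid as well.
\end{remark}

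\section{Random $\cH$-free graphs}
\label{sc:graphs}

This section contains the proof of Theorem~\ref{th:graphs}, followed by a discussion of its assumptions.

\subsection{Proof of Theorem~\ref{th:graphs}}
\label{sc:graphs-proof}

For a general family $\cH$, we have no analogue of part~1 of Theorem~\ref{th:lattices}, and we do not rule out vertices of very small degree in a typical $\cH$-free graph. We show instead that there are only polylogarithmically many such vertices. An automorphism supported on them is then cheap to describe, and it is enough to gain a factor of order $n$ for each redundant vertex. We gain it by reattaching that vertex as a leaf, a switching in the spirit of~\cite{MSW}.

Let $h$ be the largest number of vertices of a member of $\cH$. By the deletion argument of Erd\H{o}s~\cite{Erdos}, there is $\gamma\in(0,1)$ such that, for every large $m$, some graph $Q_m$ on $m$ vertices has girth greater than $h$ and at least $m^{1+\gamma}$ edges. All subgraphs of $Q_n$ are $\cH$-free, so $f_n\geq 2^{n^{1+\gamma}}$. Assume that $n$ is large, and set
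$$
 k=\log n,\qquad s_0=\lceil k^{3/\gamma}\rceil,\qquad d=10s_0k,\qquad m_0=\lceil(dk^2)^{1/\gamma}\rceil,\qquad m_1=m_0+d.
$$
All these quantities are $k^{O(1)}$. Call an $\cH$-free graph on $[n]$ \emph{dense} if it has at least $n^{1+\gamma/2}$ edges.

\begin{claim}
\label{cl:cheap}
Let $s_0\leq m\leq n$ and $e\leq n^{1+\gamma/3}$. The number of dense graphs in which some set of $m$ vertices meets at most $e$ edges is at most $n^{m+2e}\,2^{-m^{1+\gamma}}f_n$.
\end{claim}

\begin{proof}
There are at most $n^{m+2e}$ choices for such a set $W$ and for the edges meeting it. Fix $W$ and a copy of $Q_m$ on $W$. We show that, for every graph $G$ under consideration, the disjoint union of $G-W$ and any spanning subgraph of $Q_m$ is $\cH$-free. All these unions are distinct, so there are at most $2^{-m^{1+\gamma}}f_n$ possibilities for $G-W$, as required.

The graph $G-W$ has more than $2hn$ edges, so it has a subgraph $K$ of minimum degree at least $2h$. Suppose that the union contains a copy of some $H\in\cH$. The components of this copy that lie in $W$ form a forest. Delete the vertices of the other components from $K$. What remains has minimum degree at least $h$, so we can embed the forest in it greedily. This gives a copy of $H$ in $G-W$, a contradiction.
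\end{proof}

The next claim discards part of each orbit of edges. A similar device was used by Pendavingh and van der Pol~\cite{PvdP} for sparse paving matroids.

\begin{claim}
\label{cl:thin}
Let $\sigma$ be an automorphism of a graph $G$, with support $S$ of size $s$, and let $S$ meet $e$ edges of $G$. Then at least $2^{(e-s)/2}$ graphs $G'$, each obtained from $G$ by deleting some edges that meet $S$, satisfy $\bigcup_i\sigma^i(G')=G$.
\end{claim}

\begin{proof}
An edge meeting $S$ is fixed by $\sigma$ only if its ends form a cycle of $\sigma$. So at least $e-s$ of these edges lie in $\sigma$-orbits of size at least~2. Keep one edge from each such orbit, and delete an arbitrary subset of the other edges of these orbits.
\end{proof}

By~\eqref{eq:orbits}, we need to show that there are at most $n^{-1+o(1)}f_n$ pairs $(G,\sigma)$, where $G$ is an $\cH$-free graph on $[n]$ and $\mathrm{id}\neq\sigma\in\Aut(G)$. The number of pairs in which $G$ is not dense is at most $n!\cdot n^{2n^{1+\gamma/2}}\leq 2^{-n}f_n$, so we assume that $G$ is dense. Let $S$ be the support of $\sigma$, let $s=|S|\geq 2$, and let $e$ be the number of edges meeting $S$.

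\paragraph{The support meets many edges.} Suppose that $e\geq 10sk$. For a fixed $\sigma$, the graphs $G'$ from Claim~\ref{cl:thin} are $\cH$-free, and each of them determines $G$. So there are at most $2^{-(10k-1)s/2}f_n\leq n^{-4s}f_n$ choices for $G$. The number of such pairs is at most $\sum_{s\geq 2}n^{-3s}f_n=O(n^{-6}f_n)$.

\paragraph{The support is large.} Suppose that $e<10sk$ and $s\geq s_0$. Then $s^{\gamma}\geq k^3$. By Claim~\ref{cl:cheap}, the number of such pairs is at most
$$
 \sum_{s\geq s_0}n^s\cdot n^{s+20sk}\,2^{-sk^3}f_n\leq\sum_{s\geq s_0}2^{-sk^3/2}f_n=n^{-\omega(1)}f_n.
$$

\paragraph{Many vertices have small degree.} From now on, $s<s_0$ and $e<10sk<d$. For a graph $F$, let $\Lambda(F)$ be the set of its vertices of degree at most $d$. Note that $S\subset\Lambda(G)$.

Suppose that $|\Lambda(G)|\geq m_0$. Then some set of $m_0$ vertices meets at most $dm_0$ edges. Since $m_0^{\gamma}\geq dk^2$, Claim~\ref{cl:cheap} leaves at most
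$$
 n^{(1+2d)m_0}\,2^{-m_0dk^2}f_n\leq 2^{-m_0}f_n
$$
choices for $G$. There are at most $n^{s_0}$ choices for $\sigma$, and $m_0\geq s_0k^3$. So the number of such pairs is $n^{-\omega(1)}f_n$.

\medskip

In the two remaining cases, $|\Lambda(G)|<m_0$. Let $N(S)$ be the set of vertices with a neighbour in $S$. As $S\subset\Lambda(G)$ and $e<d$, we have $|\Lambda(G)\cup N(S)|\leq m_1$. We will modify $G$ only on pairs of vertices that meet $S$, keeping all degrees in $S$ at most $d$. Every resulting graph $G'$ then satisfies
\begin{equation}
 S\subset\Lambda(G')\qquad\text{and}\qquad|\Lambda(G')|\leq m_1,
\label{eq:locate}
\end{equation}
because $\Lambda(G')\subset\Lambda(G)\cup N(S)$. In particular, given $G'$ and $s$, there are at most $m_1^s=2^{O(s\log k)}$ possibilities for $\sigma$.

\paragraph{The support spans many edges.} Suppose that the induced subgraph $G[S]$ has at least $sk^{2/3}$ edges. This forces $s\geq k^{2/3}$. By Claim~\ref{cl:thin}, every such pair $(G,\sigma)$ yields at least $2^{(k^{2/3}-1)s/2}$ pairs $(G',\sigma)$. In each of them, $G'$ is $\cH$-free and satisfies~\eqref{eq:locate}, and each of them determines $G$. Hence the number of such pairs $(G,\sigma)$ is at most
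$$
 \sum_{s\geq k^{2/3}}m_1^s\,2^{-(k^{2/3}-1)s/2}f_n\leq\sum_{s\geq k^{2/3}}2^{-sk^{2/3}/3}f_n=n^{-\omega(1)}f_n.
$$

\paragraph{The support spans few edges.} Finally, suppose that $G[S]$ has fewer than $sk^{2/3}$ edges. Let $R$ be obtained from $S$ by removing the smallest vertex of each cycle of $\sigma$, so that $|R|\geq s/2$. Delete all edges that meet $R$, and then join every $w\in R$ to one arbitrarily chosen vertex $x_w\notin\Lambda(G)\cup N(S)$. This gives at least $(n-m_1)^{|R|}\geq(n/2)^{s/2}$ distinct graphs $G'$, all of which satisfy~\eqref{eq:locate}.

Every such $G'$ is $\cH$-free. Otherwise, take a copy in $G'$ of a member of $\cH$ with as few vertices in $R$ as possible. Since $G'-R=G-R$, the copy contains some $w\in R$, and its only possible edge at $w$ is $wx_w$. The vertex $x_w$ has more than $d\geq h$ neighbours outside $S$, so one of them is not in the copy. Replacing $w$ by this neighbour contradicts minimality.

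Next, the triple $(G',\sigma,G[S])$ determines $G$. Indeed, $\sigma$ determines $R$, and $G-R=G'-R$. Moreover, every $w\in R$ has the same neighbours in $G$ outside $S$ as the smallest vertex of its cycle, which is not in $R$.

Given $S$, there are at most $s^{2sk^{2/3}}$ possibilities for $G[S]$. Since $s<s_0=k^{O(1)}$, this is $n^{o(s)}$, uniformly in $s$. Therefore the number of pairs in this case is at most
$$
 \sum_{2\leq s<s_0}m_1^s\,s^{2sk^{2/3}}\,(n/2)^{-s/2}f_n\leq\sum_{s\geq 2}n^{-(1/2-o(1))s}f_n=n^{-1+o(1)}f_n.
$$

Adding up all the cases gives the stated bound on $\hat f_n$. It also shows that the proportion of non-rigid labelled graphs is at most $n^{-1+o(1)}$. The same holds for unlabelled graphs by~\eqref{eq:orbits}, since $|\Aut(G)|\leq 2(|\Aut(G)|-1)$ whenever $G$ is not rigid. This completes the proof of Theorem~\ref{th:graphs}.

\subsection{Tightness}
\label{sc:tightness}

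The assumption on cycles cannot simply be omitted from Theorem~\ref{th:graphs}. If $H$ is the path with three vertices, then no $H$-free graph with at least two vertices is rigid. The theorem also fails for infinite families, even when $f_n$ grows very quickly.

\begin{theorem}
\label{th:infinite}
There is a family $\cH$ of graphs, each containing a cycle, such that all bipartite graphs are $\cH$-free and, along an infinite sequence of values of $n$, almost all $\cH$-free graphs on $[n]$ are non-rigid.
\end{theorem}

\begin{proof}
Let $\mathcal{B}$ be the class of graphs whose vertex set can be split into two parts, each inducing a forest. It has at most $2^{n^2/4+O(n\log n)}$ members on $[n]$.

Let $n_0=1$. Given $n_{i-1}$, choose an even $n_i>n_{i-1}$ so large that some graph on $n_i/2$ vertices has girth greater than $n_{i-1}+2$ and at least $n_i\log^2n_i$ edges. Let $\mathcal{B}_i$ be the class of graphs with at most $n_i$ non-isolated vertices whose vertex set can be split into two parts, each inducing a graph of girth greater than $n_{i-1}+2$. The class $\mathcal{C}=\mathcal{B}\cup\bigcup_{i\geq 1}\mathcal{B}_i$ is closed under taking subgraphs and contains all bipartite graphs. Let $\cH$ consist of all graphs outside $\mathcal{C}$. Then every member of $\cH$ contains a cycle, and the $\cH$-free graphs are exactly the members of $\mathcal{C}$.

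Let $n=n_i+2$. For $j>i$, every $n$-vertex graph in $\mathcal{B}_j$ belongs to $\mathcal{B}$. For $j\leq i$, every $n$-vertex graph in $\mathcal{B}_j$ has two isolated vertices. So all rigid members of $\mathcal{C}$ on $[n]$ lie in $\mathcal{B}$. On the other hand, $\mathcal{B}_i$ has at least $2^{n_i^2/4+n_i\log^2n_i}$ members on $[n]$. Hence the proportion of rigid graphs tends to~0 as $i\to\infty$.
\end{proof}

\end{document}
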